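\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Vol}{Vol}

\title{Berry--Esseen bounds for binomial coverage models\\ without couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Goldstein--Penrose bounds on the rate of normal approximation for the covered volume and the number of isolated grains, in a germ-grain model over $n$ uniform points in a torus of volume $n$. Our explicit bounds are at least as strong as the original ones for all parameter values. The proof applies Stein's method to the Doob martingale.
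\end{abstract}

\section{Introduction}

Scatter $n$ points independently and uniformly over a $d$-dimensional torus of volume $n$, and fix $\rho>0$. Let $V$ be the volume of the set lying within distance $\rho$ of these points, and let $S$ count the points having no other point within distance $\rho$. Central limit theorems for such variables go back to \cite{Moran,PY,Pe}. Since the number of points is fixed, distant regions are not independent, and error bounds based on local dependence do not apply directly.

Chatterjee \cite{Chat} obtained the rate $n^{-1/2}$ in Wasserstein distance. Goldstein and Penrose \cite{GP} obtained it in Kolmogorov distance, with explicit constants. Their proof constructs size-biased couplings, establishes a smoothing bound for such couplings, and controls a conditional variance through a four-point correlation estimate. Lachi\`eze-Rey and Peccati \cite{LP} later recovered the rate from a Kolmogorov version of Chatterjee's theorem. That route uses an interpolation over all subsets of the sample, followed by covariance estimates over recombinations of three independent samples. Far more general geometric functionals are treated in \cite{LSY}, and other couplings for point patterns of fixed size in \cite{CR}.

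The present proof uses only the original sample. It rests on Lemma~\ref{main}, which bounds the Kolmogorov distance in terms of the effect of deleting one point, and of the total influence of the other points on that effect. For $V$ and $S$, both quantities can be read off from the indicator that a ball is empty.

Several ingredients of the lemma are known. The martingale covariance identity is due to Decreusefond and Halconruy \cite{DH}. It is combined with Stein's method by Dung \cite{Dung}, where our variable $T$ appears, and by D\"obler \cite{Dob}. The use of monotonicity of the Stein solution in place of smoothing is due to Shao and Zhang \cite{SZ}; see also \cite{ERTZ,SZ2}, and the treatment of the indicator term in \cite{LP}. These works allow unbounded increments, which we do not.

The saving here comes from two steps. First, we compare a variable $Y$ with its average over one coordinate. For bounded increments, the entire Taylor remainder is then controlled by a single centered sum, which is \emph{linear} in $Y$. Second, a martingale inequality removes the conditional expectations from $T$, so that no covariance in the error term has to be expanded.

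\section{Results}\label{results}

Let $d\ge1$, $n\ge4$ and $\rho>0$. Give $C_n:=[0,n^{1/d})^d$ the Euclidean toroidal metric, write $B(x)$ for the closed ball of radius $\rho$ about $x$, and write $x\sim y$ if $y\in B(x)$. For $U_1,\ldots,U_n$ independent and uniform in $C_n$, put
\[
V:=\Vol\Bigl(\bigcup_{i=1}^nB(U_i)\Bigr),\qquad
S:=\sum_{i=1}^n\one\{U_k\not\sim U_i\text{ for all }k\ne i\}.
\]
Denote their means by $\mu_V,\mu_S$ and their variances by $\sigma_V^2,\sigma_S^2$. With $\Phi$ the standard normal distribution function, set
\[
D_Y:=\sup_{z\in\R}\bigl|P[Y-\E Y\le z\SD(Y)]-\Phi(z)\bigr|.
\]

Let $\phi:=\Vol(B(x))$. This is at most the volume of a Euclidean ball of radius $\rho$, with equality once $2\rho\le n^{1/d}$. Put
\[
p:=\phi/n,\qquad q:=1-p,\qquad \lambda:=(n-1)p\le\phi.
\]
We assume $p<1$, since otherwise $V$ and $S$ are constant. As in \cite{GP}, $\kappa_d$ is the largest number of pairwise disjoint closed unit balls in $\R^d$ that can all meet one closed unit ball, and $\kappa_d^+:=\kappa_d+1$. Note that $\kappa_d\ge2$.

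\begin{theo}\label{thmV}
For all $n$, $d$ and $\rho$ as above,
\[
D_V\le\frac{4\phi^2\sqrt n}{\sigma_V^2}.
\]
\end{theo}

\begin{theo}\label{thmS}
For all $n$, $d$ and $\rho$ as above,
\[
D_S\le\frac{\kappa_d^+\,(8\sqrt\lambda+9\lambda)\sqrt n}{\sigma_S^2}.
\]
\end{theo}

For the asymptotics, let $\phi$ take its Euclidean value, and let $c(y)$ be the volume of the intersection of the $\rho$-balls about $0$ and $y$ in $\R^d$. Define
\begin{align*}
g_V&:=e^{-2\phi}\int_{\R^d}\bigl(e^{c(y)}-1-c(y)\bigr)\,dy,\\
g_S&:=e^{-2\phi}\Bigl(e^{\phi}-1+\phi-\phi^2+\int_{|y|>\rho}\bigl(e^{c(y)}-1\bigr)\,dy\Bigr).
\end{align*}

\begin{theo}\label{thmlim}
Fix $\rho$ and let $n\to\infty$. Then $1-\mu_V/n$ and $\mu_S/n$ both tend to $e^{-\phi}$, and
\[
\sigma_V^2/n\to g_V>0,\qquad \sigma_S^2/n\to g_S>0.
\]
Moreover,
\[
\limsup\sqrt n\,D_V\le\frac{4\phi^2}{g_V},\qquad
\limsup\sqrt n\,D_S\le\frac{\kappa_d^+(8\sqrt\phi+9\phi)}{g_S},\qquad
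\liminf\sqrt n\,D_S\ge\frac1{\sqrt{8\pi g_S}}.
\]
In particular, $D_V=O(n^{-1/2})$ and $D_S=\Theta(n^{-1/2})$.
\end{theo}

\begin{prop}\label{compare}
Whenever Theorem 2.1 (respectively, 2.2) of \cite{GP} applies, its bound is at least as large as the one in Theorem~\ref{thmV} (respectively, \ref{thmS}).
\end{prop}

Theorems \ref{thmV}, \ref{thmS} and \ref{thmlim} are proved in Sections \ref{secV}, \ref{secS} and \ref{seclim}. Proposition~\ref{compare}, which is not used in their proofs, is checked in Section~\ref{seccomp}.

\subsection*{Remarks}
The constants $g_V$ and $g_S$ agree with those of \cite{GP}, because the quantity $\rho^dJ_{r,d}(\rho)$ used there equals $\int_{|y|\le r\rho}e^{c(y)-2\phi}\,dy$, and $\int c=\phi^2$. By Proposition~\ref{compare}, our two limiting upper bounds are no larger than theirs. Thus Theorems 2.1--2.3 of \cite{GP} all follow from the results above. We do not address the conjecture in \cite{GP} that $D_V$ also has a lower bound of order $n^{-1/2}$.

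\section{Lemmas}

All random variables below are bounded measurable functions of $U_1,\ldots,U_n$, and $\|\cdot\|$ is the $L^2$ norm. Let $\E_i$ denote integration over $U_i$ alone, and put
\[
\nabla_iY:=Y-\E_iY,\qquad \F_i:=\sigma(U_1,\ldots,U_i).
\]
By independence, the increments of the Doob martingale of $Y$ are
\begin{equation}\label{doob}
\xi_i:=\E[\nabla_iY\,|\,\F_i]=\E[Y|\F_i]-\E[Y|\F_{i-1}].
\end{equation}
They are orthogonal, they sum to $Y-\E Y$, and $\E_i\xi_i=0$.

The first lemma recalls the Efron--Stein inequality \cite{ES,Steele} and the $L^2$ case of an inequality of Burkholder, Davis and Gundy \cite{BDG}, with their standard proofs.

\begin{lemm}\label{classical}
\textup{(a)} If $Y_j$ does not depend on $U_j$, for $1\le j\le n$, then $\Var Y\le\sum_j\|Y-Y_j\|^2$.

\textup{(b)} If $A_1,\ldots,A_n\ge0$, then $\|\sum_i\E[A_i|\F_i]\|\le2\|\sum_iA_i\|$.
\end{lemm}

\begin{proof}
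For (a), use $\Var Y=\sum_j\|\xi_j\|^2$ and $\|\xi_j\|\le\|\nabla_jY\|=\|\nabla_j(Y-Y_j)\|\le\|Y-Y_j\|$.

For (b), put $H_i:=\sum_{k\le i}\E[A_k|\F_k]$. Then
\[
\E H_n^2\le2\sum_i\E[H_i(H_i-H_{i-1})]=2\sum_i\E[H_iA_i]\le2\|H_n\|\,\Bigl\|\sum_iA_i\Bigr\|.\qedhere
\]
\end{proof}

\begin{lemm}\label{main}
Let $Y$ have variance $\sigma^2>0$. For each $j$ let $Y_j$ be a variable not depending on $U_j$, and put
\[
\Delta_j:=Y-Y_j,\qquad R_j:=\sum_{i\ne j}|\nabla_i\Delta_j|.
\]
Suppose that $|\nabla_iY|\le b$, $|\nabla_iY_j|\le b$, $\|\Delta_j\|\le\alpha$ and $\|R_j\|\le\beta$ for all $i,j$. Then
\[
D_Y\le\frac{b\,(3\alpha+5\beta)\sqrt n}{2\sigma^2}.
\]
\end{lemm}

\begin{proof}
We may assume $\E Y=0$ and $\sigma=1$. Fix $z$, and let $f(w):=\Phi(w\wedge z)(1-\Phi(w\vee z))/\Phi'(w)$. This continuous function solves Stein's equation
\[
f'(w)=wf(w)-\Phi(z)+\one\{w\le z\}
\]
for $w\ne z$, and we use the equation to define $f'(z)$. It is classical that $wf(w)$ increases from $\Phi(z)-1$ to $\Phi(z)$; see \cite[Chapter 2]{CGS}. Indeed, $wf(w)$ equals $\Phi(z)r(w)$ for $w\ge z$ and $(\Phi(z)-1)r(-w)$ for $w\le z$, where
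\[
r(w):=\frac{w(1-\Phi(w))}{\Phi'(w)}=1-\int_0^\infty te^{-wt-t^2/2}\,dt
\]
increases to $1$.

Hence $f'$ rises from $0$, drops by $1$ at $z$, and rises back to $0$, so its values lie in an interval of length $1$. Also, the function $h(w):=wf(w)-\Phi(z)+\one\{w>z\}$ is increasing, with $|h|\le1$ and $|f'(x)-f'(y)|\le|h(x)-h(y)|$. Integrating the last inequality gives
\begin{equation}\label{taylor}
|f(x)-f(y)-(x-y)f'(x)|\le(x-y)(h(x)-h(y)),\qquad x,y\in\R.
\end{equation}

With $\xi_i$ as in \eqref{doob}, set
\[
T:=\sum_i\xi_i\nabla_iY,\qquad L:=\sum_i\nabla_iY.
\]
Then $\E T=\sum_i\E\xi_i^2=1$ and $\E L=0$. Both $\xi_i$ and $\nabla_iY$ are orthogonal to every function of $\E_iY$, since $\E_iY$ does not depend on $U_i$. In particular,
\[
\E[Yf(Y)]=\sum_i\E\bigl[\xi_i\,(f(Y)-f(\E_iY))\bigr].
\]
Apply \eqref{taylor} with $x=Y$ and $y=\E_iY$. Since $|\xi_i|\le b$, we get
\[
\bigl|\E[Yf(Y)]-\E[Tf'(Y)]\bigr|
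\le b\sum_i\E\bigl[(h(Y)-h(\E_iY))\nabla_iY\bigr]
=b\,\E[h(Y)L]\le b\SD(L).
\]
Since $1-T$ is centered and $f'$ stays within $1/2$ of a constant, $|\E[(1-T)f'(Y)]|\le\frac12\SD(T)$. Stein's equation now yields
\begin{equation}\label{twoterms}
D_Y\le\tfrac12\SD(T)+b\SD(L).
\end{equation}

Let $T_j$ and $L_j$ be defined like $T$ and $L$, with $Y_j$ in place of $Y$. They do not depend on $U_j$, and because $\nabla_jY_j=0$,
\[
L-L_j=\sum_i\nabla_i\Delta_j,\qquad
T-T_j=\sum_i\xi_i\nabla_i\Delta_j+\sum_{i\ne j}\E[\nabla_i\Delta_j|\F_i]\,\nabla_iY_j.
\]
As $\|\nabla_j\Delta_j\|\le\alpha$, the first two sums have norms at most $\alpha+\beta$ and $b(\alpha+\beta)$. The third has norm at most $2b\beta$, by Lemma~\ref{classical}(b). So Lemma~\ref{classical}(a) gives $\SD(L)\le(\alpha+\beta)\sqrt n$ and $\SD(T)\le b(\alpha+3\beta)\sqrt n$. Substitute these in \eqref{twoterms}.
\end{proof}

The last lemma computes the total influence of the points on the event that a given ball is empty.

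\begin{lemm}\label{empty}
Fix $x\in C_n$ and a set $I$ of $m\le n-1$ indices. Let $N$ be the number of $i\in I$ with $U_i\sim x$, and let $J:=\one\{N=0\}$. Then
\[
\sum_{i\in I}|\nabla_iJ|=q\,\one\{N=1\}+mp\,J,
\]
and this variable has norm at most $\min(1,\sqrt\lambda)$.
\end{lemm}

\begin{proof}
The identity follows from $\nabla_iJ=(p-\one\{U_i\sim x\})\prod_{k\in I\setminus\{i\}}\one\{U_k\not\sim x\}$. With $t:=mp\le\lambda$, the squared norm is $tq^{m+1}+t^2q^m\le t(1+t)e^{-t}$. This is at most $\min(1,t)$, because $e^t\ge1+t$ and $e^t\ge1+t+t^2/2+t^3/6\ge t+t^2$.
\end{proof}

\section{Proof of Theorem \ref{thmV}}\label{secV}

Take $Y=V$, and let $Y_j$ be the volume covered by the balls $B(U_i)$, $i\ne j$. Adding a ball to any configuration increases the covered volume by between $0$ and $\phi$. So moving a ball changes it by at most $\phi$, and we may take $b=\alpha=\phi$.

Let $J_x$ be the indicator that no $U_i$ with $i\ne j$ lies in $B(x)$. Then
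\[
\Delta_j=\int_{B(U_j)}J_x\,dx,\qquad\text{so}\qquad
R_j\le\int_{B(U_j)}\sum_{i\ne j}|\nabla_iJ_x|\,dx.
\]
The integrand does not depend on $U_j$, and has norm at most $1$ by Lemma~\ref{empty}. Minkowski's inequality, applied conditionally on $U_j$, shows that we may take $\beta=\phi$. Lemma~\ref{main} gives the result.\qed

\section{Proof of Theorem \ref{thmS}}\label{secS}

Take $Y=S$, and let $Y_j$ be one plus the number of isolated points of the configuration with $U_j$ deleted. Fix $j$. For $k\ne j$, let $e_k:=\one\{U_k\sim U_j\}$, and let $J_k$ be the indicator that no $U_i$ with $i\notin\{j,k\}$ lies in $B(U_k)$. Then $-\Delta_j=A+K$, where
\[
M:=\sum_{k\ne j}e_k\sim\operatorname{Bin}(n-1,p),\qquad
A:=\one\{M\ge1\},\qquad K:=\sum_{k\ne j}e_kJ_k.
\]
The points counted by $K$ lie within $\rho$ of $U_j$ and are more than $\rho$ apart. Lifting them to $\R^d$ and drawing balls of radius $\rho/2$ shows that $K\le\kappa_d$. By the same argument, adding a point to any configuration changes the number of isolated points by an amount in $[-\kappa_d,1]$. We may therefore take $b=\kappa_d^+$.

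For $k\ne l$, the event $e_ke_lJ_kJ_l=1$ requires $U_k,U_l\in B(U_j)$, and requires the $n-3$ remaining points to avoid $B(U_k)$. Hence
\[
\E K^2\le(n-1)pq^{n-2}+(n-1)(n-2)p^2q^{n-3}=P[M=1]+2P[M=2]\le\min(\lambda,2).
\]
Also $\E A^2\le\E M=\lambda$, so we may take $\alpha=2\sqrt\lambda$.

For $i\notin\{j,k\}$ we have $\nabla_i(e_kJ_k)=e_k\nabla_iJ_k$. By Lemma~\ref{empty} with $x=U_k$, the sum of $|\nabla_iJ_k|$ over these $i$ is at most $1-J_k+\lambda J_k$. For $i=k$ we have $|\nabla_k(e_kJ_k)|\le e_kJ_k+p$. Adding these bounds and summing over $k$ gives
\[
R_j\le\sum_{i\ne j}|\nabla_iA|+M+\lambda K+\lambda.
\]
The first sum has norm at most $\sqrt\lambda$, by Lemma~\ref{empty} with $x=U_j$ and $J=1-A$. Also $\|M\|\le\sqrt\lambda+\lambda$ and $\|K\|\le\sqrt2$. So we may take $\beta=2\sqrt\lambda+(2+\sqrt2)\lambda$. Then $(3\alpha+5\beta)/2\le8\sqrt\lambda+9\lambda$, and Lemma~\ref{main} gives the result.\qed

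\section{Proof of Theorem \ref{thmlim}}\label{seclim}

The moment formulae and the lattice lower bound in this section follow \cite[Section 7]{GP}. The limits of the means follow from $n-\mu_V=nq^n$ and $\mu_S=nq^{n-1}$.

Put $\tau:=\Vol(B(U_1)\cap B(U_2))/n$. A further uniform point misses both balls with conditional probability $1-2p+\tau$. Writing $n-V$ as an integral of indicators and $S$ as a sum of indicators, we obtain
\begin{align}
\sigma_V^2/n&=n\bigl(\E[(1-2p+\tau)^n]-q^{2n}\bigr),\label{varV}\\
\sigma_S^2/n&=q^{n-1}(1-q^{n-1})+(n-1)\bigl(\E[\one\{U_1\not\sim U_2\}(1-2p+\tau)^{n-2}]-q^{2n-2}\bigr).\label{varS}
\end{align}
If $\tau$ is replaced by $0$, the terms with prefactors $n$ and $n-1$ become
\[
n\bigl((1-2p)^n-q^{2n}\bigr)\to-\phi^2e^{-2\phi},\qquad
(n-1)\bigl(q(1-2p)^{n-2}-q^{2n-2}\bigr)\to(\phi-\phi^2)e^{-2\phi},
\]
where we used $q^2=(1-2p)+p^2$ and $q=(1-2p)+p$.

For large $n$, we have $n\tau=c(y)$, where $y$ is the shortest displacement from $U_1$ to $U_2$. This displacement has density $1/n$ on the support $\{|y|\le2\rho\}$ of $c$. So, by bounded convergence, restoring $\tau$ adds to the limit the integral of $e^{-2\phi}(e^{c(y)}-1)$, taken over $\R^d$ in \eqref{varV} and over $\{|y|>\rho\}$ in \eqref{varS}. Since $\int c=\phi^2$ by Fubini's theorem, the limits are $g_V$ and $g_S$.

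Both limits are positive: the first because $e^t>1+t$ for $t>0$, and the second because $1-\phi+\phi^2\le\max(1,\phi^2)<e^\phi$. The two limiting upper bounds now follow from Theorems \ref{thmV} and \ref{thmS}.

Finally, $S$ is an integer, so the distribution function of $(S-\mu_S)/\sigma_S$ is constant on an interval of length $1/\sigma_S$ containing $0$. Across that interval $\Phi$ gains at least $\Phi'(1/\sigma_S)/\sigma_S$. Thus $D_S\ge\Phi'(1/\sigma_S)/(2\sigma_S)$, which gives the lower bound.\qed

\section{Proof of Proposition \ref{compare} and numerics}\label{seccomp}

Both bounds in \cite{GP} have the form
\[
G=\frac{nu}{5\sigma^2}\Biggl(\sqrt{\frac{11b^2}{\sigma}+5\sqrt{\frac\eta n}}+\frac{2b}{\sqrt\sigma}\Biggr)^2.
\]
For $V$, the parameters are $u=1-q^n$, $\sigma=\sigma_V$ and $b=\phi$. For $S$, they are $u=1-q^{n-1}$, $\sigma=\sigma_S$ and $b=\kappa_d^+$, and the hypothesis there implies $p<1/2$. The first summands in the definitions \cite[(2.4), (2.5)]{GP} of $\eta$ show that
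\[
\eta_V\ge2\phi^2\bigl((3^d+1)\phi+1\bigr)^2\ge(4\phi^2)^2,\qquad
\eta_S\ge4(1+2\kappa_d)^29^d\phi^2\ge(9\kappa_d^+\phi)^2.
\]
(In \cite{GP}, $\phi$ always denotes the Euclidean volume. Replacing it by ours in $b$ and in these lower bounds can only decrease them.) Expanding the square in $G$, and using $(\sqrt{11}+2)^2/5>5.6$, gives
\begin{equation}\label{lower}
\frac{\sigma^2G}{b\sqrt n}\ge u\Bigl(\frac{5.6\,b\sqrt n}{\sigma}+\frac{\sqrt\eta}{b}\Bigr).
\end{equation}
We must show that the right side is at least $4\phi$ for $V$, and at least $8\sqrt\lambda+9\lambda$ for $S$.

For $V$, we have $u\ge1-e^{-\phi}\ge\phi/(1+\phi)$, and $\sigma_V\le\phi\sqrt n$ by Lemma~\ref{classical}(a). So the right side of \eqref{lower} is at least $\phi(5.6+4\phi)/(1+\phi)\ge4\phi$.

For $S$, note that $0\le\tau\le p$ and $\E\tau=p^2$. Bounding the convex function $(1-2p+\tau)^{n-2}$ by its chord over $[0,p]$, we find that the expectation in \eqref{varS} is at most
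\[
q(1-2p)^{n-2}+p\bigl(q^{n-2}-(1-2p)^{n-2}\bigr)=(1-2p)^{n-1}+pq^{n-2}\le q^{2n-2}+pq^{n-2}.
\]
Since $1-q^{n-1}\le\lambda$, it follows that $\sigma_S^2\le2n\lambda q^{n-2}$. The arithmetic--geometric mean inequality gives $u=p\sum_{k=0}^{n-2}q^k\ge\lambda q^{(n-2)/2}$, and so $u\sqrt n/\sigma_S\ge\sqrt{\lambda/2}$. As $b\ge3$, the right side of \eqref{lower} is at least $11.87\sqrt\lambda+9\lambda u$. This suffices, because
\[
9\lambda(1-u)\le9\lambda e^{-\lambda}\le9\sqrt{\lambda/(2e)}\le3.87\sqrt\lambda.
\]
The proposition is proved.\qed

\medskip
As a numerical example, take $d=\rho=1$. Then $\phi=2$, $\kappa_1^+=3$ and $c(y)=\max(2-|y|,0)$, so
\[
g_V=2e^{-4}(e^2-5),\qquad g_S=e^{-4}(e^2+2e-7).
\]
Theorem~\ref{thmlim} gives $\limsup\sqrt n\,D_V\le183$ and $\limsup\sqrt n\,D_S\le825$. The corresponding values in \cite{GP} are $6425.2$ and $2102.4$.

\begin{thebibliography}{99}

\bibitem{BDG} Burkholder, D. L., Davis, B. J. and Gundy, R. F. (1972). Integral inequalities for convex functions of operators on martingales. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{2} 223--240.

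\bibitem{Chat} Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} \textbf{36} 1584--1610.

\bibitem{CGS} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem{CR} Chen, L. H. Y. and R\"ollin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

\bibitem{DH} Decreusefond, L. and Halconruy, H. (2019). Malliavin and Dirichlet structures for independent random variables. \emph{Stochastic Process. Appl.} \textbf{129} 2611--2653.

\bibitem{Dob} D\"obler, C. (2024). New bounds for normal approximation on product spaces with applications to monochromatic edges, random sums and an infinite de Jong CLT. arXiv:2403.14334.

\bibitem{Dung} Dung, N. T. (2018). Poisson and normal approximations for the measurable functions of independent random variables. arXiv:1807.10925.

\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9} 586--596.

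\bibitem{ERTZ} Eichelsbacher, P., Redno\ss, B., Th\"ale, C. and Zheng, G. (2021). A simplified second-order Gaussian Poincar\'e inequality in discrete setting with applications. arXiv:2108.05216.

\bibitem{GP} Goldstein, L. and Penrose, M. D. (2010). Normal approximation for coverage models over binomial point processes. \emph{Ann. Appl. Probab.} \textbf{20} 696--721.

\bibitem{LP} Lachi\`eze-Rey, R. and Peccati, G. (2017). New Berry--Esseen bounds for functionals of binomial point processes. \emph{Ann. Appl. Probab.} \textbf{27} 1992--2031.

\bibitem{LSY} Lachi\`eze-Rey, R., Schulte, M. and Yukich, J. E. (2019). Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} \textbf{29} 931--993.

\bibitem{Moran} Moran, P. A. P. (1973). A central limit theorem for exchangeable variates with geometric applications. \emph{J. Appl. Probab.} \textbf{10} 837--846.

\bibitem{Pe} Penrose, M. (2003). \emph{Random Geometric Graphs}. Oxford Univ. Press.

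\bibitem{PY} Penrose, M. D. and Yukich, J. E. (2001). Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} \textbf{11} 1005--1041.

\bibitem{SZ} Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} \textbf{47} 61--108.

\bibitem{SZ2} Shao, Q.-M. and Zhang, Z.-S. (2025). Berry--Esseen bounds for functionals of independent random variables. \emph{Stochastic Process. Appl.} (Cited from memory; no result from it is used.)

\bibitem{Steele} Steele, J. M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} \textbf{14} 753--758.

\end{thebibliography}

\end{document}
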